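\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Matrix Orthogonal Polynomials for Multiple Cuts\\ under the Szeg\H{o} Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong asymptotics of matrix-valued orthogonal polynomials on multiple cuts under the Szeg\H{o} condition, which is also necessary. The set may be any Parreau--Widom set satisfying the Direct Cauchy Theorem (DCT), and the measure may have a singular part and a Blaschke sequence of mass points. The same formulas hold for varying weights whose equilibrium density lies in some $L^q$, $q>1$, and has an integrable logarithm. Examples show that both conditions on the density are needed.

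Without DCT, the asymptotics for a fixed measure still hold along a set of degrees of density one. When the harmonic measures are rationally independent, DCT is exactly the condition for them to hold along all degrees for every Szeg\H{o} measure.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Parreau--Widom sets and an extremal problem}

Let $E\subset\R$ be compact and regular for the Dirichlet problem, with convex hull $[e_-,e_+]$ and gaps $\Sigma_j$, $j\in J$. The set $J$ may be infinite. Put
\[
\Omega=\widehat\C\setminus E,\qquad \Omega_0=\widehat\C\setminus[e_-,e_+].
\]
Let $G(\cdot,z)$ be the Green function of $\Omega$, let $G=G(\cdot,\infty)$, and let $c_j$ be the critical point of $G$ in $\Sigma_j$. Throughout, $E$ is a \emph{Parreau--Widom set}:
\[
\PW:=\sum_{j\in J}G(c_j)<\infty .
\]
We write $d\omega=\omega'dx$ for the equilibrium measure. Subscripts $\pm$ denote boundary values from the half-planes $\C_\pm$, and $\oint\phi\,d\omega=\frac12\int_E(\phi_++\phi_-)\,d\omega$.

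A function $F$ on $\Omega_0$ \emph{has jumps} $K=(K_j)\in\mathrm U(r)^J$ if $F_+=F_-K_j$ on every $\Sigma_j$. The group $\mathrm U(r)^J$ carries the product topology. Such an $F$ lifts to the disc by the universal covering $p:\D\to\Omega$, $p(0)=\infty$, and we use the same letter for the lift. Hardy classes, the Smirnov class $N^+$, outer functions and locally uniform convergence all refer to the lift.

Let $H^2(K)$ be the space of rows in $H^2$ with jumps $K$. Among the $r\times r$ matrices with rows in $H^2(K)$ and value $I_r$ at infinity, exactly one minimises $\oint FF^*d\omega$ in the order of Hermitian matrices (Lemma \ref{lem:dual}). We call it $\Phi(\cdot\,;K)$ and put
\[
\Lambda(K)=\oint\Phi\Phi^*\,d\omega .
\]

Let $B_z$ be the Blaschke product with $|B_z|=e^{-G(\cdot,z)}$, normalised by $B_z(\infty)>0$ if $z\neq\infty$. Put $B=B_\infty$, $B_Y=\prod_{z\in Y}B_z$ and $\Delta=\prod_jB_{c_j}$, so that $\Delta(\infty)=e^{-\PW}$. The \emph{Direct Cauchy Theorem} (DCT) holds if
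\begin{equation}\label{eq:DCT}
\oint\phi\,d\omega=\phi(\infty)
\end{equation}
for every single-valued meromorphic $\phi$ on $\Omega$ with $\Delta\phi\in H^1$. It holds for finite unions of intervals and for homogeneous sets \cite{SY}.

\subsection{Matrix-valued orthogonal polynomials}

Let $\mu$ be a locally finite measure on $\R$ with values in the non-negative $r\times r$ matrices, and write $d\mu=M\,d\omega+d\mu_s$ with $\mu_s$ singular to $\omega$. Given a scalar weight $w_n\ge0$, let $P_n$ be the monic matrix polynomial of degree $n$ with
\[
\int x^kP_n\,w_n^2\,d\mu=0\quad(0\le k<n),\qquad\text{and put}\qquad \cH_n=\int P_n\,w_n^2\,d\mu\,P_n^* .
\]
We consider two models. Each comes with probability measures $\nu_n$ on $E$ such that
\[
w_n=|e^{-ng_n}|\ \text{ on }E,\qquad g_n(z)=\int\log(z-y)\,d\nu_n(y).
\]
We set $\theta_n(x)=\pi\nu_n((x,\infty))$, so that $\im g_{n,\pm}=\pm\theta_n$ on $\R$.

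\begin{ass}[The first model: a fixed measure]\label{ass:1}
Here $\nu_n=\omega$ and $w_n\equiv\operatorname{cap}(E)^{-n}$. The measure $\mu$ is carried by $E\cup X$, where $X\subset\R\setminus E$ and $\sum_{x\in X}G(x)<\infty$.
\end{ass}

\begin{ass}[The second model: varying weights]\label{ass:2}
Here $w_n^2=e^{-nV_n}$, $d\nu_n=\psi_n\,dx$, and we set $X=\emptyset$. We require:
\begin{enumerate}
\item[(a)] $V_n=2\re g_n$ on $E$, and $\varepsilon_n:=\int_{\R\setminus E}e^{-n(V_n-2\re g_n)}\,d\tr\mu\to0$;
\item[(b)] $\{\psi_n\}$ is relatively compact in $L^q(dx)$ for some $1<q<\infty$;
\item[(c)] $\{\log^-\psi_n\}$ is uniformly integrable in $L^1(\omega)$.
\end{enumerate}
\end{ass}

Suppose $V_n=V$ is fixed, its equilibrium measure $\psi\,dx$ has support $E$, and the Euler--Lagrange constant is absorbed in $V$. Then (a) holds if the Euler--Lagrange inequality is strict $\mu$-almost everywhere off $E$ and some $\varepsilon_n$ is finite. Conditions (b) and (c) become
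\begin{equation}\label{eq:psi}
\psi\in L^q(dx)\ \text{ for some }q>1,\qquad \log\psi\in L^1(\omega).
\end{equation}
By \cite{DKM}, \eqref{eq:psi} holds for every real analytic $V$ with $V(x)/\log(1+x^2)\to\infty$, including all singular cases.

\subsection{The matrix Szeg\H{o} function and the main results}

The \emph{Szeg\H{o} condition} is
\begin{equation}\label{eq:Sz}
\int_E\log\det M\,d\omega>-\infty .
\end{equation}
Let $m$ be normalised Lebesgue measure on $\T$. Let $\cS$ be the space of rows $f\in N^+(\D)$ such that $\int_\T f(M\circ p)f^*dm<\infty$ and $f(\zeta)\mu(\{x\})=0$ whenever $p(\zeta)=x\in X$.

\begin{proposition}\label{prop:D}
Assume \eqref{eq:Sz}. There is a unique meromorphic matrix $D$ on $\D$, positive definite at $0$, with $DD^*=M\circ p$ on $\T$ and $\cS D=(H^2)^{1\times r}$. Viewed on $\Omega_0$, it has jumps $U\in\mathrm U(r)^J$, and
\begin{equation}\label{eq:detD}
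\det D(\infty)^2\le B_X(\infty)^{-2r}\exp\int\log\det M\,d\omega .
\end{equation}
\end{proposition}

The jumps of $e^{-ng_n}D$ are $K_n=\bigl(e^{-2in\theta_n(c_j)}U_j\bigr)_{j\in J}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that DCT and \eqref{eq:Sz} hold. In both models, as $n\to\infty$,
\begin{align}
\cH_n&=2D(\infty)\Lambda(K_n)D(\infty)+o(1),\label{eq:A}\\
e^{-ng_n(z)}P_n(z)&=D(\infty)\Phi(z;K_n)D(z)^{-1}+o(1),\label{eq:B}
\end{align}
the latter locally uniformly. With $\Psi_n=\sum_\pm e^{\pm in\theta_n}D(\infty)\Phi_\pm(\cdot\,;K_n)D_\pm^{-1}$ we also have
\begin{equation}\label{eq:C}
\int_E\bigl\|(w_nP_n-\Psi_n)M^{1/2}\bigr\|^2d\omega\to0,\qquad \int P_n\,w_n^2\,d\mu_s\,P_n^*\to0 .
\end{equation}
\end{theorem}

The next theorem describes what happens when DCT is dropped.

\begin{theorem}\label{thm:noDCT}
Consider the first model.
\begin{enumerate}
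\item[(i)] On every Parreau--Widom set, \eqref{eq:Sz} implies \eqref{eq:A}--\eqref{eq:C} as $n\to\infty$ through a set of integers of density one.
\item[(ii)] Suppose that DCT fails, and that $1$ and the numbers $\omega((c_j,\infty))$, $j\in J$, are rationally independent. Then \eqref{eq:A} fails for some scalar measure consisting of $\omega$ and a Blaschke sequence of point masses.
\end{enumerate}
\end{theorem}

Sets as in (ii) exist \cite{VY}, so the exceptional degrees in (i) cannot be removed. The last two theorems concern the remaining hypotheses.

\begin{theorem}\label{thm:szego}
Consider either model on any Parreau--Widom set. If \eqref{eq:Sz} holds, then $\cH_n$ is bounded and its limit points lie between $2D(\infty)^2$ and $2e^{2\PW}D(\infty)^2$. If \eqref{eq:Sz} fails and the $P_n$ are defined, then $\det\cH_n\to0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $E=[-1,1]$, $r=1$ and $\mu=\omega$. There are continuous external fields $V$ on $E$ with $\limsup\cH_n=\infty$ whose equilibrium densities satisfy, respectively,
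\begin{enumerate}
\item[(i)] $\psi\in L^\infty$, and $|\log\psi|^s\in L^1(\omega)$ for every $0<s<1$;
\item[(ii)] $\log\psi\in L^1(\omega)$, and $\psi(\log^+\psi)^s\in L^1(dx)$ for every $s>0$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and method}

Lahiry \cite{Lah} constructed the matrix Szeg\H{o} function for finitely many cuts and obtained asymptotics of the form \eqref{eq:B} by steepest descent. He treats analytic weights of Jacobi type, and analytic external fields with a regular equilibrium measure. Under those hypotheses his error term is $O(1/n)$; we claim no rate. We factor the density with respect to $\omega$ rather than $dx$, so our $D$ and $K_n$ differ from his by scalar factors.

For matrix measures on one interval, asymptotics under the Szeg\H{o} condition are due to Aptekarev and Nikishin \cite{AN} and Kozhan \cite{Koz}. For $r=1$, the first model of Theorem \ref{thm:main} is known. It goes back to Widom \cite{Wid} and Aptekarev \cite{Apt}, and was extended by Peherstorfer and Yuditskii \cite{PY}, by Christiansen, Simon and Zinchenko \cite{CSZ}, and to DCT sets by Christiansen \cite{C2}. Scalar norm bounds without DCT are in \cite{C1,AZ}. The counterpart of Theorem \ref{thm:noDCT}(ii) for Chebyshev polynomials is in \cite{CSYZ}.

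For varying weights, Totik \cite[Theorem 14.4]{Tot} treats one interval, with densities lying between two powers of the distance to the endpoints. Extensions on one interval, including moving supports that we do not consider, are in \cite{ADY,DY}. Smooth non-analytic fields with several cuts are treated in \cite{MM}. To our knowledge, the second model of Theorem \ref{thm:main} and Theorems \ref{thm:noDCT} and \ref{thm:sharp} are new even for $r=1$.

Our proof shows that every limit of the polynomials and of their functions of the second kind solves a global boundary value problem in the Smirnov class. The key step is Proposition \ref{prop:key}, a scalar statement about measures with vanishing moments. The comparison of dual extremal problems comes from \cite{Wid,PY}. Section \ref{sec:global} uses Pommerenke's averaging operator \cite{Pom} and follows the scalar theory of Volberg and Yuditskii \cite{VY}. They showed that the failure of DCT affects only a null set of characters. We need a version of this on each orbit closure, and prove it in Proposition \ref{prop:ae}.

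\section{Preliminaries and proof of Proposition \ref{prop:D}}

Let $\Gamma$ be the deck group of $p$, and let $g_\omega(z)=\int\log(z-y)\,d\omega(y)$. We use three known facts about Parreau--Widom sets.

\begin{enumerate}
\item[(F1)] \cite{SY,C1,VY} The measures $\omega$ and $dx|_E$ are mutually absolutely continuous, and $g'_{\omega,\pm}=\mp i\pi\omega'$ almost everywhere on $E$. For $\Gamma$-invariant $\phi$ one has $\int_\T\phi\,dm=\oint\phi\,d\omega$.
\item[(F2)] \cite{SY}, \cite[\S3]{C1} Let $\sum_{x\in X}G(x)<\infty$. The Cauchy transform of a finite positive measure on $E\cup X$ whose support contains $E$ is an outer function times the quotient of the Blaschke products of its zeros and poles.
\item[(F3)] \cite{Pom}, \cite[\S2.3]{VY} The lift $b$ of $B$ satisfies $b'=\Delta O$, where $O$ is outer and $|O|=\sum_{\gamma\in\Gamma}|\gamma'|$ almost everywhere on $\T$.
\end{enumerate}

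By (F2), $g_\omega'/(B\Delta)$ is outer, and hence $\log\omega'\in L^1(\omega)$. By linearity, $B_Xh\in N^+$ whenever $h$ is the Cauchy transform of a complex measure on $E\cup X$.

\begin{proof}[Proof of Proposition \ref{prop:D}]
For $X=\emptyset$ this is the argument of \cite{Lah}; the inner factor for mass points is as in \cite{Koz}. The Wiener--Masani theorem \cite{WM} gives $D_0\in H^2$, with outer determinant, such that $D_0D_0^*=M\circ p$. Since $D_0^{-1}\in N^+$, the space $\cS D_0$ is a closed shift-invariant subspace of $(H^2)^{1\times r}$. It contains $B_X(H^2)^{1\times r}$. By the Beurling--Lax theorem it equals $(H^2)^{1\times r}\Theta$, where $\Theta$ and $B_X\Theta^{-1}$ are square inner matrices. Put $D=D_0\Theta^{-1}$, and multiply on the right by a constant unitary matrix to make $D(0)>0$. The bound $|\det\Theta(0)|\ge B_X(\infty)^r$ gives \eqref{eq:detD}.

Suppose also that $\widetilde D\widetilde D^*=M\circ p$ and $\cS\widetilde D=(H^2)^{1\times r}$. Then $D^{-1}\widetilde D$ and its inverse lie in $H^2$ and are unitary on $\T$, so $D^{-1}\widetilde D$ is a constant unitary matrix. This proves uniqueness. Since $\cS$ and $H^2$ are invariant under $\Gamma$, we may take $\widetilde D=D\circ\gamma$, which gives the unitary jumps.
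\end{proof}

The rows of $D^{-1}$ belong to $\cS$. In particular,
\begin{equation}\label{eq:Dinv}
D^{-1}\in N^+,\qquad D^{-1}(x)\,\mu(\{x\})=0\quad(x\in X).
\end{equation}

\section{The global problem}\label{sec:global}

Let $\chi$, $\delta$ and $\beta_Y$ in $\T^J$ be the jumps of $B$, $\Delta$ and $B_Y$. For $S\subset J$ let $\Delta_S=\prod_{j\in S}B_{c_j}$, with jumps $\delta_S$. A bar denotes entrywise conjugation, and the \emph{dual jumps} of $K$ are $K^\vee=\delta\overline K$. Note that $\beta_Y\to1$ as $\sum_{z\in Y}G(z)\to0$, because then $B_Y\to1$ locally uniformly.

\subsection{Duality}

\begin{lemma}\label{lem:compact}
Let $F_n\in H^2(K_n)$ have bounded norms, with arbitrary jumps $K_n$. Along a subsequence, $K_n\to K$, $F_n\to F\in H^2(K)$ locally uniformly, and $F_{n,\pm}\to F_\pm$ weakly in $L^2(\omega)$.
\end{lemma}

\begin{proof}
Only the last assertion needs comment. The functions $\|F_n\|^2$ have harmonic majorants in $\Omega$ that are bounded at $\pm i$. So $F_n/(z\pm i)$ is bounded in $H^2(\C_\pm)$, and $F_{n,\pm}\to F_\pm$ weakly in $L^2(E,dx)$. These functions are also bounded in $L^2(\omega)$, and the assertion follows.
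\end{proof}

We also need the extremal problem normalised by $F(z)=I_r$ at a point $z\in\Omega$, using the $+$ value if $z$ is in a gap. Call its minimiser $\Phi_z$ and its minimum $\Lambda_z(K)$.

\begin{lemma}\label{lem:dual}
For every $z$ the minimiser exists and is unique, $C_z^{-1}I_r\le\Lambda_z(K)\le C_zI_r$ for all $K$, and $\det\Lambda_z$ is lower semicontinuous. Moreover $\Lambda\ge I_r$. On $\T$, the rows of $\Delta\overline{\Phi(\cdot\,;K)}$ are boundary values of elements of $H^2(K^\vee)$, and this matrix takes the value $e^{-\PW}\overline{\Lambda(K)}$ at infinity. Consequently
\begin{equation}\label{eq:upper}
\det\Lambda(K)\det\Lambda(K^\vee)\le e^{2r\PW}.
\end{equation}
\end{lemma}

\begin{proof}
Write the jump conditions as $F\circ\gamma=F\rho_\gamma$, and let $\Delta\circ\gamma=\delta_\gamma\Delta$. For a row $u\in H^\infty(\D)$ put
\[
\mathcal Tu=\frac b{b'}\sum_{\gamma\in\Gamma}\frac{\gamma'}{\gamma}\,\bigl((\Delta u)\circ\gamma\bigr)\rho_\gamma^{-1}
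=\frac1O\sum_{\gamma\in\Gamma}\frac{b\gamma'}{\gamma}\,\delta_\gamma\,(u\circ\gamma)\rho_\gamma^{-1}.
\]
By (F3) the partial sums lie in $N^+$ and are bounded by $\|u\|_\infty$ on $\T$. So $\|\mathcal Tu\|_\infty\le\|u\|_\infty$, and reindexing the sum shows that $\mathcal Tu\in H^2(K)$. We have $\mathcal Tu(0)=e^{-\PW}u(0)$. If $\zeta\notin\Gamma0$ and $u$ vanishes on $\Gamma\zeta\setminus\{\zeta\}$, then $\mathcal Tu(\zeta)=b(\zeta)u(\zeta)/(\zeta O(\zeta))$. Thus evaluation at $z$ is onto, with a right inverse bounded independently of $K$.

Take for $\Phi_z$ the matrix with value $I_r$ at $z$ whose rows are orthogonal to all elements vanishing at $z$. For every $F$ with rows in $H^2(K)$,
\begin{equation}\label{eq:pyth}
\oint FF^*d\omega=F(z)\Lambda_zF(z)^*+\oint\bigl(F-F(z)\Phi_z\bigr)\bigl(F-F(z)\Phi_z\bigr)^*d\omega .
\end{equation}
This gives existence, uniqueness and the upper bound. The lower bounds follow from the usual estimate of point values in $H^2(\D)$. Semicontinuity follows from Lemma \ref{lem:compact}.

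On $\T$ we have $\mathcal Tu=\sum_\gamma|\gamma'|\,((\Delta u)\circ\gamma)\rho_\gamma^{-1}\big/\sum_\gamma|\gamma'|$. A change of variables in each term gives
\[
\int_\T\Delta u\,\Phi^*dm=\int_\T(\mathcal Tu)\,\Phi^*dm=e^{-\PW}u(0)\Lambda(K).
\]
Since $u$ is arbitrary, $\Delta\Phi^*\in H^2$, with value $e^{-\PW}\Lambda(K)$ at $0$. Its transpose $\Delta\overline\Phi$ has jumps $K^\vee$. Applying \eqref{eq:pyth} to it and taking determinants gives \eqref{eq:upper}.
\end{proof}

We call $K$ \emph{regular} if equality holds in \eqref{eq:upper}.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(i)] For every finite $S\subset J$ and every $K$,
\begin{equation}\label{eq:lower}
\det\Lambda(K)\det\Lambda(\delta_S\overline K)\ge\Delta_S(\infty)^{-2r}.
\end{equation}
\item[(ii)] If DCT holds, every $K$ is regular. If every $\alpha\in\T^J$ is regular, DCT holds.
\item[(iii)] If $K_n\to K$ and $K$ is regular, then $\Lambda(K_n)\to\Lambda(K)$, and $\Phi(\cdot\,;K_n)\to\Phi(\cdot\,;K)$ both locally uniformly and in $L^2(\omega)$ on each side of $E$.
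\end{enumerate}
\end{lemma}

\begin{proof}
(i) Formula \eqref{eq:DCT} holds for single-valued $\phi$ with $\Delta_S\phi\in H^1$. Indeed, it holds on $H^1$, and it holds for $1/(z-c_j)$ because $g_\omega'(c_j)=0$. Apply it to the entries of $\Phi(\cdot\,;K)\Phi(\cdot\,;\delta_S\overline K)^T/\Delta_S$, and use the Cauchy--Schwarz inequality $|\det\oint F_1F_2^*|^2\le\det\oint F_1F_1^*\,\det\oint F_2F_2^*$.

(ii) Under DCT the same argument works for $S=J$. Conversely, let every $\alpha$ be regular. Then the remainder in \eqref{eq:pyth} vanishes for $\Delta\overline{\Phi(\cdot\,;\alpha^\vee)}$, so this function equals $e^{-\PW}\Lambda(\alpha^\vee)\Phi(\cdot\,;\alpha)$. Hence \eqref{eq:DCT} holds for $\phi=F\widetilde F/\Delta$ when $F\in H^2(\alpha)$ and $\widetilde F=\Phi(\cdot\,;\alpha^\vee)$. Replacing $(F,\alpha)$ by $(B^kF,\chi^k\alpha)$, we obtain it for $\widetilde F=B^k\Phi(\cdot\,;\overline\chi^k\alpha^\vee)$, $k\ge0$. These functions have dense span in $H^2(\alpha^\vee)$, since a function orthogonal to all of them vanishes to infinite order at infinity. By inner--outer factorisation, every $H^1$ function with jumps $\delta$ is a product $F\widetilde F$ for some $\alpha$.

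(iii) Lower semicontinuity at $K$ and at $K^\vee$, together with \eqref{eq:upper} for $K_n$, forces $\det\Lambda(K_n)\to\det\Lambda(K)$. Along a subsequence let $\Lambda(K_n)$ converge, and let $F$ be the limit of $\Phi(\cdot\,;K_n)$ from Lemma \ref{lem:compact}. Then $\Lambda(K)\le\oint FF^*d\omega\le\lim\Lambda(K_n)$. The outer matrices have equal determinants, so they are equal. Thus $F=\Phi(\cdot\,;K)$, and the weak convergence is strong.
\end{proof}

\subsection{Regularity along orbits}

\begin{proposition}\label{prop:ae}
Let $\mathcal G$ be the closed subgroup of $\T^J$ generated by $\chi$. For every $K$, the jumps $\alpha K$ are regular for Haar almost every $\alpha\in\mathcal G$.
\end{proposition}

\begin{proof}
Put $\mathcal L(K)=\int_{\mathcal G}\log\det\Lambda(\alpha K)\,d\alpha$. By Fatou's lemma, $\mathcal L$ is lower semicontinuous.

Fix $c=c_j$ and let $\beta=\beta_{\{c\}}$. The Gram determinant of the $r$ evaluation functionals at $z$ is $1/\det\Lambda_z(K)$. The subspaces of $H^2(K)$ vanishing at $\infty$ and at $c$ are $BH^2(\overline\chi K)$ and $B_cH^2(\overline\beta K)$. Computing the Gram determinant of all $2r$ functionals at $\infty$ and $c$ in the two possible orders gives
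\[
\frac{|B(c)|^{2r}}{\det\Lambda(K)\det\Lambda_c(\overline\chi K)}=\frac{B_c(\infty)^{2r}}{\det\Lambda_c(K)\det\Lambda(\overline\beta K)} .
\]
The numerators agree by symmetry of the Green function. Replace $K$ by $\alpha K$, take logarithms and integrate over $\mathcal G$. The terms with $\Lambda_c$ cancel, so $\mathcal L(\overline\beta K)=\mathcal L(K)$. Hence $\mathcal L$ is invariant under $\delta_S$ for every finite $S$.

Let $S$ increase to $J$. Integrating the logarithm of \eqref{eq:lower} gives $\mathcal L(K)+\mathcal L(\overline K)\ge2r\PW$. Since $\delta\overline{\delta_S}\to1$, we also have
\[
\mathcal L(\overline K)\le\liminf_S\mathcal L(\delta\overline{\delta_S}\,\overline K)=\mathcal L(K^\vee).
\]
So $\log\bigl(\det\Lambda(\alpha K)\det\Lambda((\alpha K)^\vee)\bigr)$ has mean at least $2r\PW$. By \eqref{eq:upper} it equals $2r\PW$ almost everywhere.
\end{proof}

\section{Measures with vanishing moments}

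This section is scalar and applies to both models. Write $P[\sigma]$ for the Poisson integral in $\C_+$, and $\cM\sigma(x)=\sup_{t>0}|\sigma|([x-t,x+t])/(2t)$.

\begin{proposition}\label{prop:key}
Let $d\lambda_n=\varphi_n\,dx+d\lambda_n^0$ be complex measures on $E\cup X$, with bounded total variations, such that
\begin{enumerate}
\item[(a)] $\int y^kw_n\,d\lambda_n=0$ for $0\le k<n$;
\item[(b)] $\{\varphi_n\}$ is uniformly integrable, and $e^{\pm in\theta_n}\varphi_n\to\varphi^\pm$ weakly in $L^1(E,dx)$;
\item[(c)] for every $\epsilon>0$ there is a compact Lebesgue null set $Z$ with $\limsup|\lambda_n^0|(\R\setminus Z)\le\epsilon$.
\end{enumerate}
Put
\[
h_n(z)=\int\frac{w_n(y)\,d\lambda_n(y)}{z-y},\qquad a_n=e^{ng_n}h_n .
\]
Then, along a subsequence, $B_Xa_n$ converges locally uniformly to a function $B_Xa\in N^+$, and $a_\pm=\mp2\pi i\,\varphi^\pm$ almost everywhere on $E$.
\end{proposition}

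The proposition holds equally when $n$ runs through a subsequence. Its proof needs two lemmas.

\subsection{Local behaviour of the $g$ function}

\begin{lemma}\label{lem:lin}
Every subsequence has a further subsequence with the following properties. For almost every $x\in E$ there are $\kappa\in\R$ and $\tau>0$ such that
\begin{equation}\label{eq:lin}
n\bigl(g_n(x+\zeta/n)-g_{n,\pm}(x)\bigr)\to(\kappa\mp i\tau)\zeta
\end{equation}
uniformly on bounded subsets of $\overline{\C_\pm}$, with $\kappa=0$ in the first model. Moreover $e^{2in\theta_n}\to0$ weak$^*$ in $L^\infty(E)$.
\end{lemma}

\begin{proof}
In the second model, arrange that $\sum\|\psi_n-\psi\|_q<\infty$ for some $\psi$, and let $g$ correspond to $\psi\,dx$. By Assumption \ref{ass:2}(c), $\psi>0$ almost everywhere on $E$. By the theorems of M.~Riesz and Hardy--Littlewood, $g_n'$ and $g'$ are the Poisson integrals of their boundary values, and $\cM(g'_{n,+}-g'_+)\to0$ almost everywhere. In the first model take $g=g_\omega$. The same statements hold by Zygmund's theorem, because $\omega'\in L\log L$.

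If $u=P[u_+]$, integrating first vertically and then horizontally gives
\[
\Bigl|\int_x^{x+\zeta}u\,dz\Bigr|\le C|\zeta|\sup_{0<t\le|\zeta|}P[|u_+|](x+it).
\]
Apply this to $u=g_n'-g'_+(x)$ at a Lebesgue point $x$ of $g'_+$. We obtain \eqref{eq:lin} with $\kappa-i\tau=g'_+(x)$; the lower half-plane follows by symmetry.

For $\phi\in L^1(E)$ and fixed $T$, continuity of translations gives
\[
\int\phi\,e^{2in\theta_n}dx=\int\phi(x)\,\frac1{2T}\int_{-T}^Te^{2in\theta_n(x+\eta/n)}d\eta\,dx+o(1).
\]
By \eqref{eq:lin}, the modulus of the inner mean has upper limit at most $\min\{1,1/(2\tau T)\}$. Now let $T\to\infty$.
\end{proof}

\subsection{A bound for the Christoffel function}

We use the following observation. If $Y_n\ge0$ and $\int_EY_n^{1/2}dx$ is bounded, then $\log^+Y_n$ is uniformly integrable in $L^1(\omega)$. In the second model the same is true if $\int Y_n^{1/2}d\nu_n$ is bounded. Both statements follow from
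\begin{equation}\label{eq:UI}
\tfrac12\log^+Y_n\le\log^+\bigl(Y_n^{1/2}v/\omega'\bigr)+\log^+\omega'+\log^-v,
\end{equation}
with $v=1$ or $v=\psi_n$.

\begin{lemma}\label{lem:chr}
In the second model, let $\sigma_n$ be positive measures on $E$ with bounded masses. For large $n$ there are polynomials $Q_n$, of degree at most $n$, such that $\int|Q_nw_n|^2d\sigma_n\le1$ and $\log^-|Q_nw_n|$ is uniformly integrable in $L^1(\omega)$.
\end{lemma}

\begin{proof}
We may add $dx|_E$ to $\sigma_n$. Choose $Q_n$ so that, on $\R$, $(n+1)|Q_n|^2$ is the sum of the squares of the first $n+1$ orthonormal polynomials of $w_n^2\sigma_n$. Then for every polynomial $Q$ of degree at most $n$,
\begin{equation}\label{eq:ext}
|Q_nw_n|^{-2}(x)\le(n+1)\int\frac{|Qw_n|^2(y)}{|Qw_n|^2(x)}\,d\sigma_n(y).
\end{equation}
We construct a suitable $Q$ by discretising $\nu_n$, a device familiar from \cite{Tot}.

\emph{Notation.} Put $\alpha=1/(q-1)$, fix an integer $k\ge3+\alpha$, and let $n\ge k$. Let $N(y)=n\nu_n((-\infty,y])$. Let $\mathsf y(s)$ solve $N(\mathsf y(s))=s$ for $0<s<n$, and equal $e_-$ for $s\le0$ and $e_+$ for $s\ge n$. Define
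\[
A(x)=1+(\cM\psi_n^q(x))^{1/q},\qquad d_0(x)=n\bigl(\mathsf y(N(x)+k)-\mathsf y(N(x)-k)\bigr),\qquad d=1+Ad_0 .
\]
Then $\int d_0\,d\nu_n\le2k(e_+-e_-)$. By this bound, the weak type of $\cM$, and \eqref{eq:UI}, the functions $\log d$ and $\log^+\cM\sigma_n$ are uniformly integrable in $L^1(\omega)$.

Fix $x\in E$ with $0<N(x)<n$ and $A(x)<\infty$. Put $\varrho=1/(nA(x))$ and use the coordinate $y=x+\varrho\xi$. In it, $n\,d\nu_n=\widetilde\psi\,d\xi$, where
\begin{equation}\label{eq:loc}
\int_{-R}^R\widetilde\psi^q\,d\xi\le2R,\qquad\int_{-R}^R\widetilde\psi\,d\xi\le2R\qquad(R>0).
\end{equation}
Write $N(x)=j_0+t$ with $0\le t<1$. Choose nodes $y_j=x+\varrho\xi_j\in[e_-,e_+]$, $0\le j<n$, with $N(y_j)=j+t$ and $y_{j_0}=x$. By \eqref{eq:loc}, $|\xi_j|\ge|j-j_0|/2$. Let $S$ be a set of $k$ consecutive indices containing $j_0$, so that $1+|\xi_j|\le d$ for $j\in S$. Put
\[
F(z)=e^{-ng_n(z)}\prod_{j=0}^{n-1}(z-y_j),\qquad Q(z)=\prod_{j\notin S}(z-y_j).
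\]
On $\R$ we have $\arg F_+(y)=\pi\bigl(N(y)-\#\{j:y_j\le y\}\bigr)\in[\pi(t-1),\pi t]$. So $F$ maps $\C_+$ into a half-plane bounded by a line through $0$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
|F(z_1)|\le|F(z_2)|\,\frac{|z_1-\overline{z_2}|^2}{\im z_1\,\im z_2},\qquad z_1,z_2\in\C_+ .
\end{equation}

\emph{Upper bound.} Given $y=x+\varrho\xi\in E$, put $s=(1+|\xi|)^{-\alpha}$ and $z=y+i\varrho s$. Then
\[
n\re\bigl(g_n(z)-g_n(y)\bigr)=\frac12\int\log\Bigl(1+\frac{s^2}{(\xi-\eta)^2}\Bigr)\widetilde\psi(\eta)\,d\eta\le C .
\]
Indeed, by H\"older's inequality and \eqref{eq:loc}, the range $|\eta-\xi|\le1+|\xi|$ contributes at most $Cs^{1-1/q}(1+|\xi|)^{1/q}=C$. On the remaining range the logarithm is at most $4/(1+|\eta|)^2$, and \eqref{eq:loc} applies again.

Since $Q$ has real zeros, $|Q(y)|\le|Q(z)|$. For $j\in S$ we have $|z-y_j|\ge c\varrho\,d^{-1-\alpha}(1+|\xi|)$, as one sees by treating $|\xi|\ge2d$ and $|\xi|<2d$ separately. With \eqref{eq:pick} this yields
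\[
|Qw_n|(y)\le\frac{C|F(z)|}{\prod_{j\in S}|z-y_j|}\le C\varrho^{-k}d^{k(1+\alpha)}(1+|\xi|)^{2+\alpha-k}|F(x+i\varrho)| .
\]

\emph{Lower bound.} The product $\prod_{j\ne j_0}(1+\xi_j^{-2})$ is bounded, so $|Q(x)|\ge c|Q(x+i\varrho)|$. Also $w_n(x)\ge|e^{-ng_n(x+i\varrho)}|$. Hence $|Qw_n|(x)\ge c(\varrho d)^{-k}|F(x+i\varrho)|$.

As $|\xi|\ge n|y-x|$, the two bounds give
\[
\frac{|Qw_n|(y)}{|Qw_n|(x)}\le\frac{Cd^{k(2+\alpha)}}{1+n|y-x|}.
\]
By \eqref{eq:ext}, $|Q_nw_n|^{-2}\le Cd^{2k(2+\alpha)}\cM\sigma_n$ almost everywhere on $E$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We pass to a subsequence as in Lemma \ref{lem:lin}.

\medskip\noindent\emph{Step 1. Compactness.}
In the first model let $Q_n$ be the constant $1/w_n$. In the second, take $Q_n$ from Lemma \ref{lem:chr} with $\sigma_n=|\lambda_n|$. By (a), $Q_nh_n$ is the Cauchy transform of the measure $Q_nw_n\lambda_n$, whose total variation is bounded. Kolmogorov's weak type estimate bounds $\int_E|Q_nh_{n,\pm}|^{1/2}dx$. Since $|a_{n,\pm}|=|Q_nh_{n,\pm}|/|Q_nw_n|$ on $E$, \eqref{eq:UI} shows that $\log^+|a_{n,\pm}|$ is uniformly integrable in $L^1(\omega)$.

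The function $e^{ng_n}B^n$ is bounded, and $h_n=O(z^{-n-1})$ at infinity. So (F2) gives $B_Xa_n\in N^+$. Therefore, for every $\epsilon>0$, there are a constant $C_\epsilon$ and harmonic functions $v_n\ge0$ on $\Omega$ with
\[
\log|B_Xa_n|\le C_\epsilon+v_n,\qquad v_n(\infty)\le\epsilon .
\]
A subsequence of $B_Xa_n$ thus converges. Its limit satisfies bounds of the same form, so it lies in $N^+$.

In each half-plane, $-\log|B_X|$ is the Poisson integral of its values on $\R$. With Harnack's inequality we obtain, for every $\epsilon>0$, new $C_\epsilon$ and harmonic $v_n\ge0$ on $\C\setminus\R$ such that
\begin{equation}\label{eq:maj}
\log|a_n|\le C_\epsilon+v_n\ \text{ on }\C\setminus\R,\qquad v_n(\pm i)\le\epsilon .
\end{equation}

\medskip\noindent\emph{Step 2. A local formula.}
Call $x\in E$ \emph{$L$-good for $n$} if
\[
\cM\lambda_n(x)\le L\qquad\text{and}\qquad\log|a_n(x+\zeta)|\le L|\zeta|/|\im\zeta|\quad\text{for non-real }|\zeta|\le1 .
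\]
Harnack's inequality gives $v_n(x+\zeta)\le4(|\zeta|/|\im\zeta|)\,v_n(x\pm i|\zeta|)$. So by \eqref{eq:maj} and the maximal theorem, the points of $E$ that are not $L$-good for $n$ have measure at most $C/L$, uniformly in $n$.

Fix $L$, $T>0$, and a point $x$ where \eqref{eq:lin} holds. We claim that, along those $n$ for which $x$ is $L$-good,
\begin{equation}\label{eq:local}
\limsup\,\bigl|a_n(x+iT/n)+2\pi i\,P[e^{in\theta_n}\lambda_n](x+iT/n)\bigr|\le\frac{2\pi L}{e^{2\tau T}-1}.
\end{equation}

Let $\rho_n$ be the image of $n\lambda_n$ under $y\mapsto\eta=n(y-x)$. Then $|\rho_n|([-R,R])\le2LR$ for all $R$. Put
\[
H_n(\zeta)=\frac{e^{\kappa\zeta}h_n(x+\zeta/n)}{w_n(x)},\qquad t_n(\eta)=\frac{e^{\kappa\eta}w_n(x+\eta/n)}{w_n(x)},\qquad s(\zeta)=\frac{\sin\tau(\zeta+iT)}{\zeta+iT}.
\]
By \eqref{eq:lin}, $t_n\to1$ uniformly on bounded parts of the support of $\rho_n$. Also, uniformly on bounded subsets of $\C_\pm$,
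\begin{equation}\label{eq:aH}
a_n(x+\zeta/n)=e^{\pm in\theta_n(x)}e^{\mp i\tau\zeta}H_n(\zeta)\,(1+o(1)).
\end{equation}
Fix $R>T+2$. The function
\[
\mathcal E_n(\zeta)=s(\zeta)H_n(\zeta)-\int_{|\eta|<2R}\frac{s(\eta)t_n(\eta)}{\zeta-\eta}\,d\rho_n(\eta)
\]
is holomorphic for $|\zeta|<2R$. We have $|s(\zeta)|\le Ce^{\tau|\im\zeta|}/(1+|\zeta|)$. So for large $n$, on the boundary of the square with vertices $\pm R,\pm iR$,
\[
|\mathcal E_n(\zeta)|\le C\,\frac{\log R}R\,\exp\frac{(L+1)R}{|\im\zeta|},
\]
where $C$ depends only on $L$, $T$ and $\tau$.

We remove the exponential by a classical multiplier argument. The function
\[
\exp\Bigl(-2(L+1)\Bigl(\frac R{R-\zeta}+\frac R{R+\zeta}\Bigr)\Bigr)
\]
is bounded in the square. Its modulus is at most $e^{-(L+1)R/|\im\zeta|}$ on the boundary and at least $e^{-4(L+1)}$ at $iT$. The maximum principle for its product with $\mathcal E_n$ gives $|\mathcal E_n(iT)|\le C\log R/R$.

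A direct computation shows that
\[
\frac{e^{\tau T}s(\eta)}{s(iT)(iT-\eta)}=-2\pi i\cdot\frac T{\pi(\eta^2+T^2)}\cdot\frac{e^{2\tau T}e^{-i\tau\eta}-e^{i\tau\eta}}{e^{2\tau T}-e^{-2\tau T}} .
\]
The last factor differs from $e^{-i\tau\eta}$ by at most $1/(e^{2\tau T}-1)$. By \eqref{eq:lin}, $e^{in\theta_n(x)}e^{-i\tau\eta}=e^{in\theta_n(x+\eta/n)}+o(1)$ for $|\eta|<2R$. The Poisson kernel has $|\rho_n|$-integral at most $L$, and the range $|\eta|\ge2R$ contributes $O(1/R)$. Insert these facts in \eqref{eq:aH} at $\zeta=iT$. Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:local}.

\medskip\noindent\emph{Step 3. Boundary values.}
Since $\tau>0$ almost everywhere, \eqref{eq:local} and a diagonal choice give $y_n=T_n/n\to0$ such that
\[
a_n(\cdot+iy_n)+2\pi i\,P[e^{in\theta_n}\lambda_n](\cdot+iy_n)\to0\quad\text{in measure on }E .
\]
By (c), $P[|\lambda_n^0|](\cdot+iy_n)\to0$ in measure. Put $k_n=-2\pi i\,P[e^{in\theta_n}\varphi_n](\cdot+iy_n)$. Then $a_n(\cdot+iy_n)-k_n\to0$ in measure on $E$. By (b), the $k_n$ are uniformly integrable and converge weakly in $L^1(E)$ to $-2\pi i\varphi^+$.

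We conclude as in the Khinchin--Ostrowski theorem. Fix $\epsilon$ in \eqref{eq:maj}. Let $O_n$ be holomorphic in $\C_+$ with $|O_n|=e^{-v_n}$ and $O_n(i)>0$, and pass to a subsequence with $O_n\to O_\infty$. The functions $O_na_n$ are uniformly bounded, so $(O_na_n)(\cdot+iy_n)\to(O_\infty a)_+$ weak$^*$. Moreover $O_n(\cdot+iy_n)\,(a_n(\cdot+iy_n)-k_n)$ is uniformly integrable and tends to $0$ in measure, hence in $L^1(E)$. Therefore
\[
\|(O_\infty a)_++2\pi i\varphi^+\|_{L^1(E)}\le\limsup\|(O_n(\cdot+iy_n)-1)k_n\|_{L^1(E)} .
\]
Since $|O_n|\le1$ and $O_n(i)\ge e^{-\epsilon}$, both $\limsup\|O_n(\cdot+iy_n)-1\|_{L^2(E)}$ and $\|O_{\infty,+}-1\|_{L^2(E)}$ are $O(\sqrt\epsilon)$. Letting $\epsilon\to0$, and using the uniform integrability of $k_n$, we get $a_+=-2\pi i\varphi^+$. The formula for $a_-$ follows by applying this to $\overline{\lambda_n}$. \qed

\section{Reduction to the global problem and strong asymptotics}

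\subsection{Limits of the polynomials}

\begin{proposition}\label{prop:limit}
Assume \eqref{eq:Sz}, in either model, and let $K_n\to K$ along a subsequence. Along it $\cH_n$ is bounded, and every limit point $\cH$ satisfies
\begin{equation}\label{eq:sand}
\Lambda(K)\le\tfrac12D(\infty)^{-1}\cH D(\infty)^{-1}\le e^{2\PW}\,\overline{\Lambda(K^\vee)}^{\,-1}.
\end{equation}
If $K$ is regular, then \eqref{eq:A}--\eqref{eq:C} hold along the subsequence.
\end{proposition}

\begin{proof}
It suffices to prove the assertions along further subsequences. We choose one as in Lemma \ref{lem:lin}, and refine it as needed. Put
\[
u_n=w_n\cH_n^{-1/2}P_n\ \text{ on }\R,\qquad f_n=\cH_n^{-1/2}P_ne^{-ng_n}\ \text{ on }\Omega_0 .
\]
Then $\int u_n\,d\mu\,u_n^*=I_r$, and $f_{n,\pm}=e^{\mp in\theta_n}u_n$ on $E$.

\medskip\noindent\emph{The polynomials.}
Let $D_0$ be the Szeg\H{o} function of $M\,d\omega$. The rows of $f_nD_0$ are bounded in $H^2$. By Lemma \ref{lem:compact}, $f_n\to f$ locally uniformly, and $f_{n,\pm}M^{1/2}\to f_\pm M^{1/2}$ weakly in $L^2(\omega)$. For $x\in X$ we have $\|f_n(x)\mu(\{x\})^{1/2}\|\le e^{-nG(x)}\to0$. So the rows of $f$ lie in $\cS$, and the rows of $F=fD$ lie in $H^2(K)$.

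Put $\widetilde u_n=e^{in\theta_n}f_++e^{-in\theta_n}f_-$. By weak convergence, $\int u_nM\widetilde u_n^*\,d\omega\to2\oint FF^*d\omega$. Since $e^{2in\theta_n}\to0$ weak$^*$, the integral $\int\widetilde u_nM\widetilde u_n^*\,d\omega$ has the same limit. Hence
\begin{equation}\label{eq:bessel}
\int(u_n-\widetilde u_n)M(u_n-\widetilde u_n)^*d\omega+\int u_n\,d\mu_s\,u_n^*\ \longrightarrow\ I_r-2\oint FF^*d\omega .
\end{equation}
In particular $\oint FF^*d\omega\le\frac12I_r$.

\medskip\noindent\emph{The functions of the second kind.}
In the first model put $d\lambda_n=u_n\,d\mu$. In the second model we first move the part off $E$ onto $E$. For $\deg Q\le n$, the maximum principle gives $|Q|\le|e^{ng_n}|\max_E|Qw_n|$. So by Cauchy--Schwarz, each entry of $\int_{\R\setminus E}Qw_nu_n\,d\mu$ is at most $C\sqrt{\varepsilon_n}\max_E|Qw_n|$ in modulus. By the Hahn--Banach theorem, there is a matrix measure $\lambda_n'$ on $E$, of total variation $O(\sqrt{\varepsilon_n})$, such that this integral equals $\int Qw_n\,d\lambda_n'$ for all such $Q$. Put $d\lambda_n=u_n\,d\mu|_E+d\lambda_n'$.

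In both models, $\int y^kw_n\,d\lambda_n$ vanishes for $k<n$ and equals $\cH_n^{1/2}$ for $k=n$. Take $\varphi_n=u_nM\omega'$. By Cauchy--Schwarz, the total variation of $u_n\,d\mu$ on a set $Y\subset E\cup X$ is at most $C(\tr\mu(Y))^{1/2}$, and likewise for the absolutely continuous and singular parts separately. So Proposition \ref{prop:key} applies to each entry, with $\varphi^\pm=f_\mp M\omega'$. It yields a limit $a$ with
\[
B_Xa\in N^+,\qquad a_\pm=\mp2\pi i\,f_\mp M\omega'.
\]
As $za_n(z)\to\cH_n^{1/2}$ at infinity, $\cH_n$ converges to some $\cH$. As $f_n(\infty)=\cH_n^{-1/2}$ also converges, $\cH$ is invertible. At $x\in X$ the residue of $a_n$ is a left multiple of $\mu(\{x\})$, and so is the residue of $a$.

\medskip\noindent\emph{The global problem.}
Define
\[
R(z)=\frac{D(z)^{-1}a(\overline z)^*}{2g_\omega'(z)} .
\]
By \eqref{eq:Dinv} the numerator has no poles on $X$, so it lies in $N^+$. It vanishes at infinity, and $g_\omega'/(B\Delta)$ is outer, so $\Delta R\in N^+$. By (F1),
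\[
R_\pm=D_\pm^{-1}Mf_\pm^*=F_\pm^*\quad\text{on }E .
\]
Hence $\Delta R\in H^2$. On the gaps $R_+=K_j^{-1}R_-$, so the rows of $\Delta R^T$ lie in $H^2(K^\vee)$. Finally,
\[
F(\infty)=A:=\cH^{-1/2}D(\infty),\qquad R(\infty)=\tfrac12A^{-1}.
\]
Apply \eqref{eq:pyth} to $F$ and to $\Delta R^T$, and conjugate the second inequality. We get
\[
A\Lambda(K)A^*\le\oint FF^*d\omega\le\tfrac12I_r,\qquad
\tfrac14e^{-2\PW}(A^{-1})^*\,\overline{\Lambda(K^\vee)}\,A^{-1}\le\tfrac12I_r .
\]
Since $(A^*A)^{-1}=D(\infty)^{-1}\cH D(\infty)^{-1}$, this is \eqref{eq:sand}.

Now let $K$ be regular. The outer matrices in \eqref{eq:sand} have the same determinant, so equality holds throughout. Thus $\cH=2D(\infty)\Lambda(K)D(\infty)$ and $A\Lambda(K)A^*=\oint FF^*d\omega=\frac12I_r$. By \eqref{eq:pyth}, $F=A\Phi(\cdot\,;K)$, and the limit in \eqref{eq:bessel} is zero. This proves \eqref{eq:A}--\eqref{eq:C} with $K$ in place of $K_n$. Lemma \ref{lem:reg}(iii) lets us replace $K$ by $K_n$; for \eqref{eq:C} note that $D_\pm^{-1}M^{1/2}$ is unitary.
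\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:noDCT}(i) and \ref{thm:szego}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\mathrm U(r)^J$ is compact and metrisable, and under DCT all its points are regular. Apply Proposition \ref{prop:limit} to convergent subsequences of $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noDCT}(i)]
Here $K_n=\chi^nU$. Let $\mathsf e_n$ be the sum of the errors in \eqref{eq:A}--\eqref{eq:C}, using a metric for locally uniform convergence in \eqref{eq:B}. Fix $\eta>0$. The limit points of $\chi^n$ along $\{n:\mathsf e_n>\eta\}$ form a compact subset of $\mathcal G$. By Propositions \ref{prop:limit} and \ref{prop:ae}, it has Haar measure zero. Since $\chi^n$ is equidistributed in $\mathcal G$, the set $\{n:\mathsf e_n>\eta\}$ has density zero. A diagonal choice over $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
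The first assertion follows from \eqref{eq:sand} and $\Lambda\ge I_r$. For the second, $\cH_n$ increases with the measure, since it minimises $\int Pw_n^2\,d\mu\,P^*$ over monic $P$ of degree $n$. Apply the first assertion and \eqref{eq:detD} to $\mu+\epsilon I_r\omega$. This gives
\[
\limsup\det\cH_n\le C\exp\int\log\det(M+\epsilon I_r)\,d\omega,
\]
with $C$ independent of $\epsilon$. Let $\epsilon\to0$.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{Proof of Theorem \ref{thm:noDCT}(ii)}

The idea is that very small point masses near distant critical points change the right side of \eqref{eq:A}, while a polynomial of given degree does not notice them. By Kronecker's theorem, $\mathcal G=\T^J$. By Lemma \ref{lem:reg}(ii) there are $\alpha\in\T^J$ and $c>0$ with
\[
\Lambda(\alpha)\Lambda(\alpha^\vee)\le e^{2\PW-3c}.
\]
Put $\Lambda_0=e^c\Lambda(\alpha)$. Let $S\subset J$ be finite with $\epsilon:=\sum_{j\notin S}G(c_j)<c/2$, and put $t=\delta\overline{\delta_S}$. Applying \eqref{eq:lower} to $\alpha$ and to $\alpha\overline t$ gives
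\begin{equation}\label{eq:two}
e^{2\PW}/\Lambda((\alpha t)^\vee)<\Lambda_0,\qquad \Lambda(\alpha\overline t)>e^c\Lambda_0 .
\end{equation}

If a measure consists of $\omega$ and positive masses on $X$, then $D=1/B_X$ and $U=\overline{\beta_X}$. Suppose such a measure $\mu_k$ has been constructed, with a finite set $X_k$ and Szeg\H{o} function $D_k$. We start with $\mu_0=\omega$.

Choose a finite set $Y$, disjoint from $X_k$, consisting of two points of $\Sigma_j$ near $c_j$ for each of finitely many $j\notin S$. Then $\sum_{y\in Y}G(y)\le2\epsilon$, and $\beta_Y$ can be made as close to $t^2$ as we like. By \eqref{eq:two} and lower semicontinuity, we may assume $\Lambda(\alpha t\overline{\beta_Y})>e^c\Lambda_0$.

Let $n\to\infty$ along a sequence with $\chi^n\overline{\beta_{X_k}}\to\alpha t$. By \eqref{eq:sand}, \eqref{eq:two} and lower semicontinuity, there is an $n=n_k>k$ with
\begin{equation}\label{eq:hump}
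\cH_{n}(\mu_k)<2D_k(\infty)^2\Lambda_0,\qquad \Lambda\bigl(\chi^{n}\overline{\beta_{X_k\cup Y}}\bigr)>e^c\Lambda_0 .
\end{equation}
Define $\mu_{k+1}$ by adding masses on $Y$, so small that the first inequality holds with $\mu_{k+1}$ on its left side.

Both inequalities survive any further additions whose total mass and total sum of $G$ are small enough. This is because $\cH_n$ is continuous in the measure and $\Lambda$ is lower semicontinuous. We therefore choose $\epsilon$ and the masses at later steps to decrease fast enough for all earlier inequalities to survive in the limit. The limit measure satisfies Assumption \ref{ass:1}, and $D(\infty)\ge D_k(\infty)$. So for every $k$,
\[
\cH_{n_k}<e^{-c}\cdot2D(\infty)^2\Lambda(K_{n_k}).
\]
Since $\Lambda\ge1$, this contradicts \eqref{eq:A}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We place narrow bumps of mass $3/(4n)$ in an almost empty interval. A polynomial of small norm must spend a whole zero on each bump, and the excess makes the norm large.

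Let $n=n_k=\lceil\exp\exp(k+k_0)\rceil$ with $k_0$ large. In the two cases define
\[
\text{(i)}\quad l=\frac{\log\log n}{\log n},\ \ h=\log(nl);\qquad\qquad\text{(ii)}\quad l=(\log n)^{-2},\ \ h=(\log n)^3 .
\]
Put $N=\lfloor c_0h\rfloor$, where $c_0$ is a small absolute constant fixed below. In both cases $Nl\to\infty$, and we may assume $e^{-h}\le1/(40N)$.

Choose disjoint intervals $I_k\subset(-\frac12,\frac12)$ of length $2l$. Let $\zeta$ be the affine coordinate that maps $I_k$ onto $(-1,1)$. The \emph{bumps} in $I_k$ are
\[
\frac j{20N}\le\zeta\le\frac j{20N}+e^{-h},\qquad 0\le j<N .
\]
On $I_k$ let $\psi=1/n$, and add $3e^h/(4nl)$ on each bump. Outside $\bigcup I_k$ let $\psi$ be the constant that makes $\int_E\psi\,dx=1$.

In case (i), $\psi$ is bounded and $\int_{I_k}|\log\psi|^sdx\le2l(\log n)^s$, which is summable for $s<1$. In case (ii), $\int_{I_k}|\log\psi|\,dx=O(1/\log n)$ and $\int_{I_k}\psi(\log^+\psi)^sdx=O(Nh^s/n)$, and both are summable. In either case $\psi\in L\log L$. So if $g$ corresponds to $\psi\,dx$, then $V=2\re g$ is continuous and has equilibrium density $\psi$.

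Suppose that $\cH_n$ is bounded along a subsequence of the $n_k$. Put $F=P_ne^{-ng}$, so that $F(\infty)=1$ and $\int|F|^2d\omega\le C$. Then $|F|\le C(l|\im\zeta|)^{-1/2}$ for $|\zeta|<1$. Also, the $j$th bump contains a point $\xi_j$ with $|F(\xi_j)|^2\le Ce^h/l$. Put $\Pi(\zeta)=\prod_j(\zeta-\xi_j)$.

For $|\zeta|<1$ write $|F|=|\phi|e^u$, where $\phi$ is holomorphic and $u$ is the logarithmic potential of $n\psi\,dx|_{I_k}$, computed in the coordinate $\zeta$. We have $e^{-u(\xi_j)}\le Ce^{-3h/4}$, and hence
\[
|\phi(\xi_j)|\le Cl^{-1/2}e^{-h/4}.
\]
On the circle $|\zeta|=\frac12$ and at $\zeta_0=i/20$ we have $e^{-u}\asymp|\Pi|^{3/4}$. The residue theorem gives
\[
\frac{\phi(\zeta_0)}{\Pi(\zeta_0)}=\frac1{2\pi i}\int_{|\zeta|=1/2}\frac{\phi(\zeta)\,d\zeta}{\Pi(\zeta)(\zeta-\zeta_0)}+\sum_j\frac{\phi(\xi_j)}{\Pi'(\xi_j)(\zeta_0-\xi_j)} .
\]
Here $|\Pi|\ge(9/20)^N$ on the circle, and $|\Pi(\zeta_0)|\le10^{-N}$. Since $|\xi_i-\xi_j|\ge|i-j|/(40N)$, the numbers $|\Pi'(\xi_j)|^{-1}$ grow at most exponentially in $N$. So, with an absolute constant $C_1$,
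\[
|F(\zeta_0)|\le Cl^{-1/2}\bigl((2/9)^{N/4}+C_1^Ne^{-h/4}\bigr)\le Cl^{-1/2}e^{-cN},
\]
provided that $c_0\log C_1\le1/8$.

The zeros of $P_n$ lie in $E$. Hence the Poisson integral $v$ of $\log^-|F|$ in $\Omega$ satisfies $v\ge-\log|F|$ and $v(\infty)=\int\log^+|F|\,d\omega\le C$. By Harnack's inequality, $v\le C/l$ at the point $\zeta_0$. Thus $cN\le C/l$, which contradicts $Nl\to\infty$. So $\cH_{n_k}\to\infty$. \qed

\paragraph{Concluding remarks.}
Two questions remain open. We have not shown that DCT is necessary when the harmonic measures are rationally dependent. Also, Theorem \ref{thm:sharp} shows that neither condition in \eqref{eq:psi} can be relaxed to the neighbouring logarithmic classes, but it does not characterise the admissible densities. Weights whose matrix part varies exponentially with $n$, as in \cite{Alv}, are outside our setting.

\end{document}
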